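\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An elementary construction of filling links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof that every closed $3$-manifold contains a filling link in the sense of Freedman and Krushkal. For orientable manifolds this was proved by Stagner in rank $3$ and by Leininger and Wu in every rank, using three-dimensional hyperbolic geometry. Our link consists of simple closed curves on parallel copies of a Heegaard surface, and the proof is an outermost-arc argument followed by a count.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected $3$-manifold. Its \emph{rank} $k$ is the least number of generators of $\pi_1M$. A \emph{spine} of $M$ is a map $f\colon G\to M$ that is surjective on $\pi_1$, where $G$ is a finite connected graph with first Betti number $b_1(G)=k$. A link $L\subset M$ is \emph{filling} if, for every spine $f$ whose image misses $L$, the homomorphism $\pi_1G\to\pi_1(M\setminus L)$ is injective. The notion is due to Freedman and Krushkal \cite{FK}, who asked whether filling links exist. In \cite{FK,Stagner} spines are embedded. Allowing all maps, as in \cite{LW1}, can only strengthen the conclusion.

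\begin{theorem}
Every closed connected $3$-manifold contains a filling link. In particular, every closed orientable $3$-manifold of rank $3$, such as the $3$-torus, contains one.
\end{theorem}

\subsection*{Previous results}
Leininger and Reid proved the theorem for orientable manifolds of rank $2$ \cite[Appendix]{FK}. Stagner \cite{Stagner} proved it for orientable manifolds of rank $3$, using the tameness theorem, subgroup separability, minimal surfaces, universal links, and a computer calculation with an arithmetic link.

Leininger and Wu \cite{LW1} proved it for all orientable manifolds, and theirs is the simplest earlier proof that we know. They take a fine Cooper--Thurston triangulation, remove a hyperbolic tangle from each tetrahedron to obtain a locally $\mathrm{CAT}(-1)$ link complement, and apply a theorem of Kapovich and Weidmann \cite{KW} on groups acting on Gromov hyperbolic spaces. Their main argument also uses Thurston's hyperbolization theorem, although they point out that this can be avoided. They have since constructed filling knots in all closed orientable $3$-manifolds \cite{LW2}.

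\subsection*{What is new}
The construction and the proof are new. We put no metric on the link complement, and we use neither coarse geometry nor any structure theorem for $3$-manifold groups. The same proof covers non-orientable manifolds, which the results above do not. We do not recover the filling knots of \cite{LW2} or the systole bounds of \cite{LW1,LW2}.

Apart from Heegaard splittings, transversality, and closed geodesics on surfaces, we use two textbook facts.
\begin{itemize}
\item[(A)] Subgroups of free groups are free, and a surjection between free groups of the same finite rank is injective \cite[Chapter I]{LS}.
\item[(B)] Cut a manifold along finitely many disjoint, properly embedded, connected two-sided surfaces, each of which is $\pi_1$-injective in the parts on both of its sides. Then each surface, and each connected union of parts, is $\pi_1$-injective in the manifold. This is van Kampen's theorem together with the normal form theorem for amalgams and HNN extensions \cite{SW}.
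\end{itemize}

The idea is to place many parallel Heegaard surfaces in $M$, with enough of the link between consecutive ones that no essential loop can pass from one to the next. A graph of rank $k$ is then too small to support a relation involving all of these surfaces. This is the principle behind the acylindrical accessibility theorems of Sela \cite{Sela} and Weidmann \cite{Weidmann}. Our final count is in the spirit of Weidmann's proof, but we use neither theorem. Lemma~\ref{piece} is the argument of \cite[Lemma 1]{FK} applied to a subgraph, and Lemma~\ref{slide} adapts the ``binding ties'' in Stallings' proof of Grushko's theorem \cite{Stallings}.

\section{The link}

If $k=0$, every link is filling. So assume $k\ge1$, and put $N=4k^2+1$. Take a Heegaard surface $\Sigma$ of $M$ with $\chi(\Sigma)<0$, and thicken it to write
\[
M=V_-\cup\bigl(\Sigma\times[0,N+1]\bigr)\cup V_+ .
\]
Here $V_\pm$ are handlebodies, possibly non-orientable. Write $\Sigma_t=\Sigma\times\{t\}$, so that $\partial V_-=\Sigma_0$ and $\partial V_+=\Sigma_{N+1}$. We regard $V_-$ as the bottom of $M$ and $V_+$ as the top.

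Each handlebody is a product $V_\pm=P_\pm\times[-1,1]$, where $P_\pm$ is a disc with bands attached. Let $J_\pm\subset\partial V_\pm$ be the system of curves $\partial P_\pm\times\{0\}$.

Choose a hyperbolic metric on the surface $\Sigma$ and two systems $a$ and $b$, each a finite union of disjoint simple closed geodesics, such that
\begin{equation}\label{fill}
\text{every closed geodesic of $\Sigma$ crosses $a$ or $b$ transversally.}
\end{equation}
For instance, build $\Sigma$ from pairs of pants, each made of two regular right-angled hexagons, by gluing the cuffs so that corners meet corners. (If $\Sigma$ is non-orientable, a cuff may be glued to itself antipodally.) Let $a$ be the union of the cuffs and $b$ the union of the seams. A closed geodesic cannot lie inside an open hexagon, and each component of $a$ or $b$ crosses the other system at a corner, so \eqref{fill} holds.

The link is
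\[
L=J_-\cup J_+\cup\bigcup_{i=1}^{N-1}\Bigl(\bigl(a\times\{i+\tfrac13\}\bigr)\cup\bigl(b\times\{i+\tfrac23\}\bigr)\Bigr).
\]
Put $E=M\setminus L$, and call the surfaces $\Sigma_1,\dots,\Sigma_N\subset E$ \emph{walls}. Each wall cuts $M$ into two handlebodies. A loop is \emph{essential} if it is not null-homotopic.

\begin{lemma}\label{inj}
Each wall is $\pi_1$-injective in $E$. So is $V\setminus L$, for either of the two handlebodies $V\subset M$ that the wall bounds.
\end{lemma}

\begin{proof}
Cut $E$ along the walls and along $\partial V_\pm\setminus J_\pm$. The parts are $V_\pm\setminus L$ and $(\Sigma\times[i,i+1])\setminus L$ for $0\le i\le N$. By (B), it suffices to check that each cutting surface is $\pi_1$-injective in the adjacent parts. We show that this holds even before $L$ is removed from those parts.

For a wall this is clear. The surface $\partial V_\pm\setminus J_\pm$ has two components, namely $(P_\pm\times\{1\})\cup(\partial P_\pm\times(0,1])$ and its mirror image. The inclusion of either one in $V_\pm$ is a homotopy equivalence. So each is $\pi_1$-injective in $V_\pm$, hence in $\partial V_\pm$, and hence in the adjacent product $\Sigma\times[0,1]$ or $\Sigma\times[N,N+1]$.
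\end{proof}

\begin{lemma}\label{barrier}
Let $1\le i<N$. No essential loop in $E$ lying below $\Sigma_i$ is freely homotopic in $E$ to a loop lying above $\Sigma_{i+1}$.
\end{lemma}

\begin{proof}
Suppose there is such a homotopy. Regard it as a map of an annulus to $E$, transverse to $\Sigma_i\cup\Sigma_{i+1}$. The preimage of these two walls consists of circles. If one of the circles bounds a disc in the annulus, then its image is null-homotopic in its wall by Lemma~\ref{inj}. We can then redefine the map on the disc to lie in the wall and push it off, reducing the number of circles. So we may assume that all the circles are parallel to the boundary. Some two consecutive circles now bound a subannulus that maps into $(\Sigma\times[i,i+1])\setminus L$, with one boundary circle on each wall. The images of its boundary circles are essential in $E$, and hence in the walls.

Lift this subannulus to a map of universal covers
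\[
(p,h)\colon\mathbb R\times[0,1]\longrightarrow\mathbb H^2\times[i,i+1].
\]
We have $h(s,0)=i$, $h(s,1)=i+1$, and $p(s+1,t)=g\cdot p(s,t)$ for a deck transformation $g\neq1$. By \eqref{fill}, the axis of $g$ crosses transversally a line $\ell\subset\mathbb H^2$ that covers a component of $a$ or $b$. So $\ell\times\{h_0\}$ covers a component of $L$, where $h_0$ is $i+\frac13$ or $i+\frac23$.

For large $n$, the sets $p(\{-n\}\times[0,1])$ and $p(\{n\}\times[0,1])$ are near the two ends of the axis, and so lie on opposite sides of $\ell$. Let $d\colon\mathbb H^2\to\mathbb R$ be the signed distance to $\ell$, and consider
\[
(d\circ p,\ h-h_0)\colon[-n,n]\times[0,1]\longrightarrow\mathbb R^2 .
\]
The first coordinate has opposite signs on the two vertical sides of the rectangle, and the second has opposite signs on the two horizontal sides. Thus the boundary winds once around the origin, and the map has a zero. This means that the annulus meets $L$, a contradiction.
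\end{proof}

\section{The link is filling}

From now on, all spines have image in $E$. Call a spine $f\colon G\to E$ \emph{bad} if $\pi_1G\to\pi_1E$ is not injective. We must show that there are no bad spines.

\begin{lemma}\label{piece}
Let $f\colon G\to E$ be a spine, and let $C\subset G$ be a connected subgraph whose image misses some wall. Then $\pi_1C\to\pi_1E$ is injective.
\end{lemma}

\begin{proof}
The image of $C$ lies in a handlebody $V$ bounded by that wall. Put $r=b_1(C)$. The image of $\pi_1C$ in the free group $\pi_1V$ is free of rank at most $r$. Since $\pi_1G$ is generated by $\pi_1C$ and $k-r$ further elements, this rank must equal $r$; otherwise fewer than $k$ elements would generate $\pi_1M$. By (A), $\pi_1C\to\pi_1V$ is injective. Hence so is $\pi_1C\to\pi_1(V\setminus L)$, and Lemma~\ref{inj} finishes the proof.
\end{proof}

Let $S$ be a nonempty set of walls. A spine $f\colon G\to E$ is \emph{adapted} to $S$ if each edge of $G$ either has image disjoint from the walls in $S$, or is mapped linearly onto a segment $\{x\}\times[i-\frac14,i+\frac14]$ with $\Sigma_i\in S$. Edges of the second kind are \emph{crossing edges}. The collars $\Sigma\times[i-\frac14,i+\frac14]$ of the walls miss $L$. So, by transversality, any spine becomes adapted to the set of all walls after a subdivision and a homotopy in $E$. A spine adapted to $S$ is also adapted to every nonempty subset of $S$.

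Let $X(f,S)\subset G$ be the subgraph consisting of all the vertices and all the non-crossing edges. Call its components \emph{pieces}. By Lemma~\ref{piece}, $f$ is $\pi_1$-injective on every piece.

\begin{lemma}\label{slide}
Let $f\colon G\to E$ be a bad spine adapted to $S$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] Some piece contains a loop whose image is essential in $E$ and freely homotopic in $E$ into a wall of $S$.
\item[(ii)] Deleting one crossing edge and attaching one new non-crossing edge, without changing $f$ elsewhere, produces another bad spine adapted to $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a nontrivial cyclically reduced closed edge path $w$ in $G$ whose image is null-homotopic in $E$. It cannot lie in a piece, so it contains a crossing edge. Extend $f\circ w$ to a map of a disc to $E$, transverse to the walls in $S$. The preimage of these walls consists of circles and at least one arc.

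Ignore the circles and take an outermost arc. Its endpoints are the midpoints of two successive crossing edges of $w$. Thus $w$, read cyclically, has a subpath
\[
\tau=e_1\,\alpha\,e_2,
\]
where $e_1$ and $e_2$ cross the same wall $\Sigma_i\in S$, and $\alpha$ is a possibly constant path in a piece. The subdisc cut off by the arc shows that the part of $f\circ\tau$ between the two midpoints is homotopic in $E$, rel endpoints, into $\Sigma_i$. Since $f\circ\alpha$ stays on one side of $\Sigma_i$, the edges $e_1$ and $e_2$ cross $\Sigma_i$ in opposite directions. Pushing across the collar, we see that $f\circ\tau$ is homotopic in $E$, rel endpoints, to a path $\beta$ in $\Sigma_{i-1/4}$ or in $\Sigma_{i+1/4}$.

Suppose first that $e_1$ and $e_2$ are the same edge of $G$, so that $e_2$ is the reverse $\bar e_1$. Then $\alpha$ is a closed reduced path, and it is not constant because $w$ is cyclically reduced. So $\alpha$ is essential in its piece, and $f\circ\alpha$ is essential in $E$. Moreover, $f\circ\alpha$ is freely homotopic to the loop $\beta$, and hence into $\Sigma_i$. This is (i).

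Suppose instead that $e_1$ and $e_2$ are different edges. Attach a new edge $e$ with the same endpoints as $\tau$, map it to $\beta$, and delete the interior of $e_2$. Call the result $f'\colon G'\to E$. The map $\phi\colon G'\to G$ that sends $e$ to $\tau$ and fixes everything else is a homotopy equivalence: a homotopy inverse sends $e_2$ to $\bar\alpha\,\bar e_1\,e$. Since $f'\simeq f\circ\phi$, the map $f'$ is a bad spine. The path $\beta$ misses the walls, so this is (ii).
\end{proof}

For a finite graph $X$, define
\[
c(X)=\sum_C\bigl(2b_1(C)-1\bigr),
\]
where $C$ runs over the components of $X$ that are not trees. Attaching an edge between vertices of $X$ increases $c$ if both of its ends lie in one component, or if it joins two components that are not trees. In the remaining case the edge joins a tree to another component. Then $c$ is unchanged, and the merged component deformation retracts onto that other component. By induction we obtain:
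\begin{itemize}
\item[$(*)$] If $X'$ is obtained from $X$ by attaching edges, then either $c(X')>c(X)$, or every loop in $X'$ is freely homotopic in $X'$ to a loop in $X$.
\end{itemize}

For a spine adapted to $S$, put $c(f,S)=c(X(f,S))$. Since $X(f,S)$ is a subgraph of $G$, the Betti numbers of the pieces add up to at most $k$. So at most $k$ pieces are not trees, and
\begin{equation}\label{bound}
0\le c(f,S)\le 2k-1 .
\end{equation}

\begin{lemma}\label{step}
Let $f$ be a bad spine adapted to $S$, where $|S|>2k$. Then there are a set $S'\subset S$ with $|S'|\ge|S|-2k$ and a bad spine $f'$ adapted to $S'$ such that $c(f',S')>c(f,S)$.
\end{lemma}

\begin{proof}
Put $X=X(f,S)$. For each component $C$ of $X$ that is not a tree, mark the nearest wall of $S$ above $f(C)$ and the nearest wall of $S$ below $f(C)$, when these exist. Let $S'$ be the set of unmarked walls of $S$. Then $|S'|\ge|S|-2k>0$.

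Regard $f$ as adapted to $S'$, and apply move (ii) of Lemma~\ref{slide} for as long as possible. Each move reduces the number of crossing edges, so we reach a bad spine $f'$, adapted to $S'$, that satisfies (i). The graph $X'=X(f',S')$ is obtained from $X$ by attaching edges: those that cross marked walls, and one more for each move. Also $f'=f$ on $X$.

Suppose that $c(X')\le c(X)$. By (i) and $(*)$, some component $C$ of $X$ contains a loop whose image $\gamma$ is essential in $E$ and freely homotopic into a wall $\Sigma_j\in S'$. In particular, $C$ is not a tree. The set $f(C)$ misses $\Sigma_j$; say it lies below $\Sigma_j$, the other case being symmetric. The nearest wall $\Sigma_i\in S$ above $f(C)$ is marked and $\Sigma_j$ is not, so $i<j$. Thus $\gamma$ lies below $\Sigma_i$ and is freely homotopic to a loop just above $\Sigma_j$, hence above $\Sigma_{i+1}$. This contradicts Lemma~\ref{barrier}.
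\end{proof}

\begin{proof}[Proof of the theorem]
Suppose that there is a bad spine, and adapt it to the set of all $N=4k^2+1$ walls. Each application of Lemma~\ref{step} uses up at most $2k$ walls, so we can apply it $2k$ times. The result is an adapted spine with $c\ge2k$, contradicting \eqref{bound}. So there is no bad spine, and $L$ is filling.
\end{proof}

\begin{thebibliography}{10}

\bibitem{FK}
M. Freedman and V. Krushkal, \emph{Filling links and spines in 3-manifolds}, with an appendix by C. J. Leininger and A. W. Reid, arXiv:2010.15644.

\bibitem{KW}
I. Kapovich and R. Weidmann, \emph{Nielsen methods and groups acting on hyperbolic spaces}, Geom. Dedicata \textbf{98} (2003), 95--121.

\bibitem{LW1}
C. J. Leininger and Y. Wu, \emph{Filling links and essential systole}, arXiv:2505.00896.

\bibitem{LW2}
C. J. Leininger and Y. Wu, \emph{Filling knots and essential geodesic systole}, arXiv:2610.36259.

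\bibitem{LS}
R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{SW}
P. Scott and C. T. C. Wall, \emph{Topological methods in group theory}, in Homological group theory, London Math. Soc. Lecture Note Ser. \textbf{36}, Cambridge Univ. Press, 1979, 137--203.

\bibitem{Sela}
Z. Sela, \emph{Acylindrical accessibility for groups}, Invent. Math. \textbf{129} (1997), 527--565.

\bibitem{Stagner}
W. Stagner, \emph{3-manifolds of rank 3 have filling links}, arXiv:2110.02936.

\bibitem{Stallings}
J. R. Stallings, \emph{A topological proof of Grushko's theorem on free products}, Math. Z. \textbf{90} (1965), 1--8.

\bibitem{Weidmann}
R. Weidmann, \emph{The Nielsen method for groups acting on trees}, Proc. London Math. Soc. (3) \textbf{85} (2002), 93--118.

\end{thebibliography}

\end{document}
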